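\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Kratzer and Coulomb levels with a minimal length beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimal length, generalized uncertainty principle, Kratzer potential, hydrogen atom}

\begin{abstract}
The potential $V(r)=g_1/r^2-g_2/r$ is treated in Kempf's deformed Heisenberg algebra without truncating the algebra, for every real $g_1$, every angular momentum $\ell$, and every ratio of the parameters $\beta,\beta'$. We derive, with error estimates, the behavior of the bound states for small $\varepsilon=\hbar\sqrt{\beta+\beta'}$. It is governed by $\nu^2=(\ell+1/2)^2+2\mu g_1/\hbar^2$. The shift is generically of order $\varepsilon^2$ for $\nu>1$, $\varepsilon^2\ln\varepsilon$ for $\nu=1$, $\varepsilon^{2\nu}$ for $0<\nu<1$, and $1/\ln\varepsilon$ for $\nu=0$, with coefficients in closed form. For $\nu^2<0$ we find an explicit quantization condition, periodic in $\ln\varepsilon$. We also determine the nonlogarithmic constant in the shift of the hydrogen $s$ levels, which had been fitted numerically or approximated. For $\beta'=2\beta$ the $1S$ shift is about $2.15$ times the usual perturbative value. Data on H$_2$ give a model-dependent bound of about $5\times10^{-5}$ \AA\ on the minimal length.
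\end{abstract}

\maketitle

\section{Introduction}

A smallest resolvable distance can be built into quantum mechanics by deforming the canonical commutators \cite{snyder,kmm,kempf}. The resulting generalized uncertainty principle (GUP), and its motivation in quantum gravity, are reviewed in Ref.~\cite{reviews}. Potentials that are singular at the origin are the natural place to look for its effects. They are also the potentials for which an expansion in the deformation parameters $\beta,\beta'$ is least reliable.

The hydrogen atom shows the difficulty. Brau \cite{brau} computed its first-order shifts for $\beta'=2\beta$. Benczik, Chang, Minic and Takeuchi \cite{benczik} allowed any ratio $\beta'/\beta$ and solved numerically an exact three-term recurrence due to Slawny (see also Ref.~\cite{slawny}). For $s$ states they found a logarithm and a constant, which they could only fit, and their result disagreed with Brau's. Stetsko and Tkachuk \cite{stetsko} proposed a value for this constant from a modified perturbation theory, limited to $\beta'\le2\beta$, and agreed with Brau. Momentum-space calculations \cite{akhoury,ferkous} gave two further answers, one of order $\sqrt\beta$. The pure inverse square potential is better understood. Bouaziz and Bawin \cite{bawin} solved it in terms of Heun functions, and related models were considered in Ref.~\cite{related}.

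The Kratzer potential (KP), $V(r)=g_1/r^2-g_2/r$, contains both singularities and is a standard model of a diatomic molecule \cite{flugge}. Bouaziz \cite{bouaziz} studied it for $\beta'=2\beta$, to first order in $\beta$. He inferred from the $s$-wave equation that a minimal length regularizes it, obtained perturbative levels, and derived a bound of $0.01$ \AA\ from H$_2$. The same levels were later applied to spectroscopic constants \cite{bouaziz2}. They involve $\langle r^{-4}\rangle$, which exists only if
\begin{equation}
\nu^2\equiv(\ell+\tfrac12)^2+2\mu g_1/\hbar^2
\end{equation}
exceeds $1$. In particular, they do not reach the couplings that need regularization.

Our purpose is to remove these restrictions. We keep the algebra exact and determine the bound states at small deformation for all $g_1$, $\ell$ and $\beta'/\beta$. The main results are Eq.~(\ref{main}) for $\nu^2>0$, Eq.~(\ref{hyd}) for the hydrogen $s$ levels, and Eqs.~(\ref{super}) and (\ref{crit}) for $\nu^2\le0$.

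Section II defines the distance operator and proves a Hardy inequality for it. Section III solves the Schr\"odinger recurrence at zero energy, derives the spectrum, and applies it to molecules. Section IV collects the conclusions.

\section{Deformed algebra and the distance operator}

Kempf's algebra \cite{kempf} is
\begin{equation}
[X_i,P_j]=i\hbar[(1+\beta P^2)\delta_{ij}+\beta'P_iP_j],\qquad[P_i,P_j]=0,
\label{alg}
\end{equation}
with $\beta,\beta'\ge0$. We put
\[
\varepsilon=\hbar\sqrt{\beta+\beta'}>0,\qquad\eta=\frac{\beta}{\beta+\beta'}\in[0,1].
\]
The minimal length of Ref.~\cite{bouaziz} is $(\Delta X)_{\min}=\varepsilon\sqrt{1+2\eta}$, and $\beta'=2\beta$ means $\eta=1/3$. Unless units are displayed, $\hbar=2\mu=1$.

The operators $P_i=p_i$ and $X_i=i[(1+\beta p^2)\partial_i+\beta'p_ip_j\partial_j]$ are symmetric for the measure $(1+\varepsilon^2p^2)^{\eta-2}d^3p$. We take $R^2$ to be the Friedrichs extension of $\sum_iX_i^2$, and $R$ its positive square root. This is the operator used in Ref.~\cite{benczik}.

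In the partial wave $\ell$, set $\varepsilon p=\tan\theta$ and multiply the radial function by $\sin\theta\cos^{-\eta}\theta$. The Hilbert space becomes $L^2(0,\pi/2)$, and
\begin{equation}
\rho^2\equiv\frac{R^2}{\varepsilon^2}=-\partial_\theta^2+\frac{b^2-1/4}{\sin^2\theta}+\frac{a^2-1/4}{\cos^2\theta}-c^2,
\end{equation}
where
\[
L=\ell(\ell+1),\quad b=\ell+\tfrac12,\quad a=\sqrt{(\eta+\tfrac12)^2+\eta^2L},\quad c^2=(1-\eta)^2(L+1).
\]
The eigenfunctions are proportional to $\sin^{b+1/2}\theta\cos^{a+1/2}\theta\,P_j^{(b,a)}(\cos2\theta)$, with eigenvalues \cite{chang,benczik}
\begin{equation}
\rho_m^2=m^2-c^2,\qquad m=m_0+2j,\quad m_0=a+b+1,\quad j=0,1,\dots
\end{equation}
Since $a,b\ge1/2$ and $c^2\le b^2+3/4$, we have $\rho_m^2\ge3$.

By the recurrence of the Jacobi polynomials, $S=\sin^2\theta$ is tridiagonal in the normalized eigenbasis:
\begin{gather}
(S\varphi)_m=d(m)\varphi_m-t(m+1)\varphi_{m+2}-t(m-1)\varphi_{m-2},\label{S}\\
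d(m)=\frac12+\frac{b^2-a^2}{2(m^2-1)},\qquad
t(M)=\frac14\sqrt{\frac{[M^2-(a+b)^2][M^2-(a-b)^2]}{M^2(M^2-1)}}.\nonumber
\end{gather}
The last term of Eq.~(\ref{S}) is absent for $m=m_0$. We regard a state as a function on the lattice $x=\varepsilon m$, with scalar product $(\varphi,\chi)=2\varepsilon\sum_m\bar\varphi_m\chi_m$.

The positive function $\sin^{1/2}\theta\cos^{a+1/2}\theta$ solves the eigenvalue equation of $\rho^2-b^2\cot^2\theta$ with eigenvalue $(a+1)^2+b^2-c^2>0$. Factoring it out of a test function and integrating by parts gives $\rho^2\ge b^2\cot^2\theta$. Hence $b\cot\theta\,\rho^{-1}$ is a contraction. Applying its adjoint to $\tan\theta\,\psi$, we obtain Hardy's inequality with its undeformed constant:
\begin{equation}
P^2\ge(\ell+\tfrac12)^2R^{-2}.
\label{hardy}
\end{equation}

\section{Kratzer potential in the exact algebra}

With $\sigma=2\mu g_1/\hbar^2$ and $Z=2\mu g_2/\hbar^2>0$, the Hamiltonian is
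\begin{equation}
H=P^2+V(R),\qquad V(x)=\sigma/x^2-Z/x,\qquad\nu^2=b^2+\sigma.
\end{equation}
In each partial wave $V(R)$ is compact, because its eigenvalues $V(\varepsilon\rho_m)$ tend to zero. Thus, for every real $\sigma$, $H$ is self-adjoint on the domain of $P^2$ and bounded below, and its negative spectrum is discrete.

We write $E=-k^2$. All estimates refer to $\varepsilon\to0$ with $\sigma$, $Z$, $\eta$ and the quantum numbers fixed, and $C$ denotes constants independent of $\varepsilon$.

\subsection{Schr\"odinger equation in the distance representation}

The domain of $P^2$ consists of the vectors $\psi=(1-S)\varphi$ with $\varphi$ square summable. Put $U_m=\varepsilon^2[V(\varepsilon\rho_m)+k^2]$. Wherever $U_m\ne1$,
\begin{equation}
(H-E)\psi=(1-U)\mathcal L\varphi,\qquad
\mathcal L=\frac1{\varepsilon^2}\Big(S+\frac{U}{1-U}\Big).
\label{rec}
\end{equation}
For $\sigma=0$, $\mathcal L\varphi=0$ is the recurrence of Ref.~\cite{benczik}.

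Let $\alpha=a^2-1/4$. Then
\begin{gather*}
4t(M)=1-\frac{\alpha+L}{M^2}-\frac{\alpha+L+2\alpha L}{M^4}+O(M^{-6}),\\
d(m)-t(m+1)-t(m-1)=\frac L{m^2}+\frac{3\alpha+5L+2\alpha L}{2m^4}+O(m^{-6}).
\end{gather*}
We write $\mathcal O(x^p)$ for a quantity bounded by $Cx^pe^{-x/C}$. If $\chi^{(i)}=\mathcal O(x^{p-i})$ for $i\le6$, Taylor's formula gives
\begin{equation}
\mathcal L\chi=\mathcal L_0\chi+\varepsilon^2\mathcal O(x^{p-4})
=\mathcal L_0\chi+\varepsilon^2\mathcal L_1\chi+\varepsilon^4\mathcal O(x^{p-6}),
\label{taylor}
\end{equation}
where, with $q=V+k^2$,
\begin{align}
\mathcal L_0&=-\partial_x^2+L/x^2+q,\nonumber\\
\mathcal L_1&=-\tfrac13\partial_x^4+(\alpha+L)\partial_xx^{-2}\partial_x+\frac{3\alpha+5L+2\alpha L}{2x^4}-\frac{c^2V'}{2x}+q^2.
\label{L1}
\end{align}
At fixed $m$ every term of Eq.~(\ref{taylor}), including the remainder, is $O(\varepsilon^{p-2})$. The estimate therefore survives if $\chi$ is set to zero on a fixed number of initial sites.

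\subsubsection{Undeformed case}

For $\nu>0$ let $\lambda=\nu+1/2$. The normalized solutions of $\mathcal L_0u=0$ in the Sobolev space $H_0^1(0,\infty)$ are \cite{flugge}
\begin{gather}
u=Nx^\lambda f,\qquad f=e^{-kx}\,{}_1F_1(-n;2\lambda;2kx),\qquad E^0_{n\ell}=-k^2,\nonumber\\
k=\frac Z{2(n+\lambda)},\qquad
N^2=\frac{(2k)^{2\lambda+1}\Gamma(n+2\lambda)}{2\,n!\,(n+\lambda)\Gamma(2\lambda)^2}.
\label{undef}
\end{gather}
Let $I_p=\langle x^{-p}\rangle$ and $v=q+L/x^2$, so that $u''=vu$. The Hellmann--Feynman theorem gives $I_1$ and $I_2$. For $\nu>1$, integrating the identity $(u^2)'''=4v(u^2)'+2v'u^2$ against $1$ and $1/x$ gives the next two moments:
\begin{equation}
I_1=\frac{2k^2}Z,\quad I_2=\frac{2k^3}{\nu Z},\quad
I_3=\frac{2ZI_2}{4\nu^2-1},\quad I_4=\frac{3ZI_3-2k^2I_2}{4(\nu^2-1)}.
\label{mom}
\end{equation}
The last relation is equivalent to
\begin{equation}
\langle V'/x\rangle=2\langle v/x^2\rangle+(2L-3)I_4.
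\label{virial}
\end{equation}

\subsubsection{Deformed case at zero energy}

For $\nu^2<1$ the sites with $m$ of order one control the shift, and they must be treated exactly. Let $\mathcal L_*$ be $\mathcal L$ at $Z=k=0$:
\[
\varepsilon^2\mathcal L_*=S+\frac{\sigma}{m^2-\omega^2},\qquad\omega^2=c^2+\sigma.
\]
Here $\omega$ is real or imaginary. The denominators are positive, since $\sigma<3/4$. We now solve $\mathcal L_*h=0$.

Put $h_m=\sqrt{w_m}\,y_j$, where
\begin{equation}
w_m=4^bm\,\frac{\Gamma(j+b+1)\Gamma(j+m_0)}{j!\,\Gamma(j+a+1)}=m^{2b+1}[1+O(m^{-2})].
\label{w}
\end{equation}
The equation becomes
\[
\frac{(j+b+1)(j+m_0)}{m(m+1)}(y_{j+1}-y_j)+\frac{j(j+a)}{m(m-1)}(y_{j-1}-y_j)=\frac{\sigma y_j}{m^2-\omega^2}.
\]
After multiplication by $(m^2-\omega^2)/4$, this is the recurrence of the Wilson polynomials \cite{wilson}, with parameters $b/2$, $b/2+1$, $(a+1\pm\omega)/2$ and argument $-\nu^2/4$. Their appearance in the tridiagonalization of hypergeometric operators is known \cite{ismail}. Therefore
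\begin{equation}
y_j={}_4F_3\Big(-j,\,j+m_0,\,\tfrac{b+\nu}2,\,\tfrac{b-\nu}2;\;b+1,\,\tfrac{m_0+\omega}2,\,\tfrac{m_0-\omega}2;\;1\Big).
\label{4F3}
\end{equation}

The large-degree behavior of these polynomials was studied by Wilson \cite{wilson2}. We need the subdominant power as well, so we give a derivation. The recurrence for $h$ has the double characteristic root $1$ and indicial exponents $1/2\pm\nu$. By the Birkhoff--Adams theorem \cite{wong}, it has two solutions at large $m$ that are asymptotic to formal series with these exponents. The coefficients in Eq.~(\ref{S}) are even functions, so the series are $m^{1/2\pm\nu}$ times series in $m^{-2}$. For $\nu^2<1$ a logarithm occurs only at $\nu=0$. It remains to find the two amplitudes.

Let $\sigma\ne0$ and define
\[
T_j(z)=\frac{j!\,\Gamma(j+m_0+z)}{\Gamma(j+m_0)\Gamma(j+1-z)},\qquad
\Phi(z)=\frac{\prod_\pm\Gamma(z+\frac{b\pm\nu}2)}{\Gamma(z+b+1)\prod_\pm\Gamma(z+\frac{m_0\pm\omega}2)}.
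\]
The sum (\ref{4F3}) is minus the sum of the residues of $\Gamma(-z)T_j(z)\Phi(z)/\Phi(0)$ at $z=0,\dots,j$. This function is $O(|z|^{-2})$ at infinity in any right half-plane. Hence $y_j$ equals its residues at $z=-(b\mp\nu)/2$ plus $(2\pi i)^{-1}$ times its integral along $z=-(b+1)/2+is$. By Stirling's formula the integral is bounded by
\[
Cj^{-a-b}\int|j+is|^{a-1}(1+|s|)^{-a-1}ds=O(j^{-b-1}).
\]
It contributes $O(m^{-1/2})$ to $h$, which is smaller than both powers $m^{1/2\pm\nu}$. At the two poles, $T_j=(m/2)^{-b\pm\nu}[1+O(m^{-2})]$. Evaluating the residues and dropping a common nonzero factor, we find
\begin{equation}
h_m=\frac{\sqrt m}{\nu}\Big\{\Omega(\nu)\Big(\frac m2\Big)^{\nu}[1+O(m^{-2})]-\Omega(-\nu)\Big(\frac m2\Big)^{-\nu}[1+O(m^{-2})]\Big\},
\label{h}
\end{equation}
where
\begin{equation}
\Omega(\nu)=\frac{\Gamma(1+\nu)}{\Gamma(\frac{b+\nu}2)\,\Gamma(\frac{b+\nu}2+1)\,\Gamma(\frac{a+1+\nu+\omega}2)\,\Gamma(\frac{a+1+\nu-\omega}2)}.
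\label{Omega}
\end{equation}
We have $\Omega(\nu)\ne0$, because $\omega^2\le\nu^2+3/4$. At $\nu=0$ the poles merge, and the leading term of $h$ is the limit of that in Eq.~(\ref{h}). For $\sigma=0$, Eq.~(\ref{h}) holds because $y_j=1$ and $\Omega(-b)=0$.

\subsection{Energy spectrum for $\nu^2>0$}

\subsubsection{Reduction to a trial function}

We first show that the deformation creates no extra levels. For $\nu>0$, Eq.~(\ref{hardy}) implies $P^2+\sigma R^{-2}\ge\min(1,\nu^2/b^2)P^2$. Thus there is a constant $\Lambda$, independent of $\varepsilon$, such that
\begin{equation}
H+\Lambda\ge C^{-1}(P^2+R^{-2}+1).
\label{coer}
\end{equation}
Fix $E_*<0$. Suppose that, along a sequence $\varepsilon\to0$, $H$ has $J$ orthonormal eigenvectors with energies at most $E_*$.

Since $S\le\varepsilon^2P^2$ and $R\le x$, Eqs.~(\ref{S}) and (\ref{coer}) bound their piecewise linear interpolants in $H_0^1(0,\infty)$. Along a subsequence the energies converge, and the interpolants converge weakly and locally uniformly. Testing $S\psi+(1-S)U\psi=0$ against smooth functions of compact support shows that each limit solves $\mathcal L_0u=0$.

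The $J$ limits are linearly independent. Indeed, any normalized combination $\psi$ of the eigenvectors satisfies, for every $X$,
\[
|E_*|/Z\le(\psi,R^{-1}\psi)\le C\|\psi\,1_{x\le X}\|+C/X,
\]
so it cannot tend to zero locally. Consequently $J$ is at most the number of undeformed levels $E^0_{n\ell}\le E_*$.

Now take $\mathcal L$ at $E=E^0_{n\ell}$. Let $\varphi$ be a trial function such that $\|\varphi\|\to1$, $\|\varphi/x\|\le C$, and $\delta\equiv\|x\mathcal L\varphi\|\to0$. Assume that $U\le1/2$ on its support and the adjacent sites. Put $\psi=(1-S)\varphi$ and $\zeta=(H-E^0_{n\ell})\psi$. From Eq.~(\ref{rec}), $(1-U)\psi=\varphi-\varepsilon^2\zeta$ and $(\varphi,S\varphi)=O(\varepsilon^2)$. Hence
\[
(\psi,\zeta)=(\varphi,\mathcal L\varphi)+O(\delta^2),\qquad\|\psi\|^2=\|\varphi\|^2+O(\varepsilon^2).
\]
By Eq.~(\ref{coer}), the spectral measure of $\psi$ obeys
\[
\int\frac{(E-E^0_{n\ell})^2}{E+\Lambda}\,d\mu_\psi(E)\le C\|R\zeta\|^2\le C\delta^2.
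\]
There is therefore an eigenvalue within $O(\delta)$ of $E^0_{n\ell}$.

We construct such a $\varphi$ below for every $n$. The counting argument then shows that this eigenvalue is the $n$th one, $E_{n\ell}$, and that the rest of the spectrum stays at a fixed distance from it. The rest contributes $O(\delta^2)$ to both $\|\psi\|^2$ and $(\psi,\zeta)$. Thus
\begin{equation}
\Delta E_{n\ell}\equiv E_{n\ell}-E^0_{n\ell}=\frac{(\varphi,\mathcal L\varphi)}{\|\varphi\|^2+O(\varepsilon^2)}+O(\delta^2).
\label{ray}
\end{equation}

\subsubsection{Level shifts}

For $\nu\ge1$ take $\varphi_m=u(\varepsilon m)$, set to zero on enough initial sites to ensure $U\le1/2$. Equation (\ref{taylor}) gives $\delta^2=O(\varepsilon^{2\nu}+\varepsilon^4|\ln\varepsilon|)$, and $\|\varphi\|^2=1+O(\varepsilon^2)$.

If $\nu>1$, the midpoint rule gives $(\varphi,\mathcal L\varphi)=\varepsilon^2F$ with the same error as $\delta^2$, where $F=\int u\mathcal L_1u\,dx$. We use $\int uu''''=\langle v^2\rangle$, $\int u'^2/x^2=3I_4-\langle v/x^2\rangle$, and Eq.~(\ref{virial}). This reduces $F$ to $\frac23\langle q^2\rangle+\frac12(\alpha+L/3-c^2)\langle V'/x\rangle$, that is,
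\begin{equation}
F=\tfrac23\big[(Z^2+2\sigma k^2)I_2-2\sigma ZI_3+\sigma^2I_4-3k^4\big]
+\tfrac16(3\eta-1)(2L+3)(ZI_3-2\sigma I_4).
\label{F}
\end{equation}

Let $\Theta x^{\lambda-4}$ be the most singular term of $\mathcal L_1x^\lambda$. At $\nu=1$, where $\sigma=3/4-L$, Eq.~(\ref{L1}) gives $\Theta=\sigma[\frac32-\eta(2L+3)]$. Then $u\mathcal L_1u=N^2\Theta/x+O(1)$ near the origin, so that $(\varphi,\mathcal L\varphi)=N^2\Theta\,\varepsilon^2|\ln\varepsilon|+O(\varepsilon^2)$.

For $0<\nu<1$, normalize the zero-energy solution as
\[
h_m=m^\lambda+Km^{1-\lambda}+K_1m^{\lambda-2}+\cdots,\qquad
K=-4^\nu\frac{\Omega(-\nu)}{\Omega(\nu)},\qquad K_1=\frac{\Theta}{4(1-\nu)},
\]
and take $\varphi_m=N\varepsilon^\lambda h_mf(\varepsilon m)$. Applying Eq.~(\ref{taylor}) to each term of the series gives
\begin{equation}
\frac{\mathcal L\varphi}{N}=K\varepsilon^{2\nu}\mathcal L_0(x^{1-\lambda}f)
+\varepsilon^2\big[\mathcal L_1(x^\lambda f)+K_1\mathcal L_0(x^{\lambda-2}f)\big]
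+\varepsilon^{2\nu+2}\mathcal O(x^{-\lambda-2}).
\label{res}
\end{equation}
Each term here, including the remainder, is less singular by one power of $x$ than Eq.~(\ref{taylor}) alone would give. To see this for $x\le1$, use $\mathcal L_*h=0$ to write
\[
\mathcal L(hf)=\mathcal L[h(f-1)]+(\mathcal L-\mathcal L_*)h,
\]
where $f-1=O(x)$ and $\mathcal L-\mathcal L_*=O(1/x)$. The first two terms of Eq.~(\ref{res}) are thus $\varepsilon^{2\nu}\mathcal O(x^{-\lambda})$ and $\varepsilon^2\mathcal O(x^{\lambda-3})$. It follows that $\mathcal L\varphi=\varepsilon^{2\nu}\mathcal O(x^{-\lambda})$ and $\delta^2=O(\varepsilon^{4\nu})$.

We also have $\varphi-u=\varepsilon^{2\nu}\mathcal O(x^{1-\lambda})$. In Eq.~(\ref{ray}) we may therefore replace the left factor $\varphi$ by $u$, replace the denominator by $1$, and drop the remainder of Eq.~(\ref{res}). The cost is $O(\varepsilon^{4\nu}+\varepsilon^{2\nu+1})$, with an extra factor $|\ln\varepsilon|$ at $\nu=1/2$. Within this error, the first term of Eq.~(\ref{res}) gives a Wronskian at the origin:
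\[
N^2K\varepsilon^{2\nu}\int_0^\infty x^\lambda f\,\mathcal L_0(x^{1-\lambda}f)\,dx=-2\nu N^2K\varepsilon^{2\nu}.
\]
The second term lies within the error if $\nu\le1/2$. If $\nu>1/2$, it gives $\varepsilon^2$ times the convergent integral
\[
N^2\int_0^\infty x^\lambda f\,\big[\mathcal L_1(x^\lambda f)+K_1\mathcal L_0(x^{\lambda-2}f)\big]dx.
\]
This integral is meromorphic in $\nu$, with $\sigma=\nu^2-b^2$. For $\nu>1$ its $K_1$ part vanishes on integration by parts. It therefore equals $F$, continued by means of Eqs.~(\ref{mom}) and (\ref{F}).

We have proved that, for all $n$, $\ell$ and $\eta$,
\begin{equation}
\Delta E_{n\ell}=
\begin{cases}
F\varepsilon^2+O(\varepsilon^{2\nu}+\varepsilon^4|\ln\varepsilon|),&\nu>1,\\
N^2\sigma\big[\frac32-\eta(2L+3)\big]\varepsilon^2\ln\frac1{Z\varepsilon}+O(\varepsilon^2),&\nu=1,\\
G\varepsilon^{2\nu}+F\varepsilon^2+O(\varepsilon^{2\nu+1}),&\frac12<\nu<1,\\
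G\varepsilon^{2\nu}+O(\varepsilon^{4\nu}|\ln\varepsilon|),&0<\nu\le\frac12,
\end{cases}
\label{main}
\end{equation}
with
\begin{equation}
G=2^{2\nu+1}\nu N^2\,\Omega(-\nu)/\Omega(\nu).
\end{equation}

Three checks are available. For $\eta=1/3$, $F\varepsilon^2=2\beta\langle(V-E^0_{n\ell})^2\rangle$, which is the result of Ref.~\cite{bouaziz}. For $\sigma=0$ and $\ell\ge1$, $F$ reproduces Eq.~(16) of Ref.~\cite{benczik}. Finally, at $\nu=1$ the residue of $F$ is $N^2\Theta/2$, and that of $G$ is $N^2\sigma(a^2-\omega^2)/2=-N^2\Theta/2$. These independently computed poles cancel and leave the logarithm in the second line of Eq.~(\ref{main}).

\subsubsection{Hydrogen $s$ levels}

For $\sigma=\ell=0$ we have $\nu=1/2$ and $G=0$, so we go one order further. Let $n_p=n+1$. Then $Z=2kn_p$, $N^2=4k^3$, $m_0=2+\eta$ and $\alpha=\eta(1+\eta)$.

We keep the preceding trial function. Now $h=\sqrt w=m-\alpha/(4m)+O(m^{-3})$. Since $K=0$, we have $\mathcal L\varphi=\varepsilon^2\mathcal O(x^{-2})$, $\delta^2=O(\varepsilon^3)$ and $\|\varphi\|^2=1+O(\varepsilon^2)$. Summing by parts with $Sh=0$ turns Eq.~(\ref{ray}) into
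\begin{equation}
\frac{\Delta E}{N^2}=2\varepsilon\sum_m\Big[t(m+1)h_mh_{m+2}(f_{m+2}-f_m)^2+\frac{w_mU_m}{1-U_m}f_m^2\Big]+O(\varepsilon^3).
\label{sum}
\end{equation}
We may replace $U/(1-U)$ by $U+U^2$. The coefficients have the expansions
\begin{gather*}
4t(M)h_{M-1}h_{M+1}=M^2-1-\tfrac32\alpha+O(M^{-2}),\\
w_m=m^2-\tfrac12\alpha+O(m^{-2}),\qquad
\frac{w_m}{\rho_m}=m+\frac{1-3\eta}{2m}+O(m^{-3}).
\end{gather*}
The first two remainders contribute $O(\varepsilon^3)$. The third enters the Coulomb term at order $\varepsilon^2$ and must be kept exactly. It defines the constant
\begin{equation}
\mathcal C(\eta)=\lim_{M\to\infty}\Big[2\sum_{m\le M}\Big(\frac{w_m}{\rho_m}-m\Big)+\frac{3\eta-1}2\ln M\Big],
\label{C}
\end{equation}
where $m=2j+2+\eta$ and
\[
\frac{w_m}{\rho_m}=\frac{2m\,\Gamma(j+\frac32)\Gamma(j+2+\eta)}{j!\,\Gamma(j+\frac32+\eta)\sqrt{(2j+3)(2j+1+2\eta)}}.
\]
Indeed,
\[
2\sum_m\Big(\frac{w_m}{\rho_m}-m\Big)f_m^2=\mathcal C(\eta)+\frac{1-3\eta}2\int_\varepsilon^\infty\frac{f^2}x\,dx+O(\varepsilon).
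\]
The other sums follow from the Euler--Maclaurin formula
\[
2\varepsilon\sum_m\chi(\varepsilon m)=\int_0^\infty\chi\,dx-\varepsilon(1+\eta)\chi(0)-\varepsilon^2\Big[\frac{(1+\eta)^2}2-\frac16\Big]\chi'(0)+O(\varepsilon^3),
\]
and from its analogue on the midpoints $M=m+1$. The terms of order one cancel by the undeformed equation, and we are left with
\begin{align}
\frac{\Delta E}{N^2\varepsilon^2}={}&\int_0^\infty\Big[\tfrac13x^2f'f'''-(1+\tfrac32\alpha)f'^2-\tfrac12\alpha k^2f^2+x^2q^2f^2\Big]dx\nonumber\\
&+Z\Big[\frac{(1+\eta)^2}2-\frac16-\mathcal C(\eta)+\frac{3\eta-1}2\int_\varepsilon^\infty\frac{f^2}x\,dx\Big]+O(\varepsilon).
\label{pre}
\end{align}

The values of $I_1$ and $I_2$ give $\int f^2=1/Z$ and $\int x^2q^2f^2=Z-3k/4$. Multiplying $xf''+2f'=xqf$ by $f'$ and integrating gives $\int f'^2=(Z-k^2/Z)/3$. Squaring the same equation and integrating by parts gives $\int x^2f'f'''=3\int f'^2-\int x^2q^2f^2$. The first line of Eq.~(\ref{pre}) is therefore $Z[\frac23-\frac\alpha2-\frac1{4n_p}]$.

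For the last integral, write $f=e^{-s/2}L^{(1)}_{n_p-1}(s)/n_p$ with $s=2kx$, and expand in the Laguerre polynomials $L_i^{(z-1)}$. With $\Psi=\Gamma'/\Gamma$, orthogonality gives
\[
\int_0^\infty s^{z-1}f^2ds=\sum_{i=0}^{n_p-1}\Big[\frac{(2-z)_{n_p-1-i}}{n_p\,(n_p-1-i)!}\Big]^2\frac{\Gamma(i+z)}{i!}
=\frac1z-\Psi(n_p+1)+\frac{n_p+1}{2n_p}+O(z).
\]
Replacing $1/z$ by $-\ln(2k\varepsilon)$ gives the integral with a cutoff, up to $O(\varepsilon)$. In terms of the Rydberg energy $\mathrm{Ry}=Z^2/4$ and the ratio $\xi=Z\varepsilon/2$ of $\varepsilon$ to the Bohr radius, we arrive at
\begin{align}
\frac{\Delta E_{n_pS}}{\mathrm{Ry}}=\frac{8\xi^2}{n_p^3}\Big\{&\frac{3\eta-1}2\Big[\ln\frac{n_p}{2\xi}-\Psi(n_p+1)+\frac{n_p+1}{2n_p}\Big]\nonumber\\
&+1+\frac\eta2-\frac1{4n_p}-\mathcal C(\eta)\Big\}+O(\xi^3).
\label{hyd}
\end{align}

This holds for all $\eta\in[0,1]$. The logarithm is that of Ref.~\cite{benczik}, and the remaining terms give the constant that was fitted there. There is no term of order $\sqrt\beta$. The term found in Ref.~\cite{ferkous} belongs to a first-order differential square root of $R^2$, which is not the positive root.

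For $\eta=1$, $w_m/\rho_m=m-1/m$, so $\mathcal C(1)=2-\gamma_E-\ln2$, with $\gamma_E$ Euler's constant. Then
\begin{equation}
\Delta E_{1S}/\mathrm{Ry}=\xi^2[8\ln(1/\xi)-6]+O(\xi^3).
\label{eta1}
\end{equation}
The method of Ref.~\cite{stetsko} gives $2-4\ln2-8\gamma_E\simeq-5.39$ in place of $-6$.

For $\eta=1/3$, the terms of the sum in Eq.~(\ref{C}) begin $0.0077$, $0.0013$, $0.0004$ and decay as $1/(9m^3)$. Thus $\mathcal C(1/3)\simeq0.02$, and
\begin{equation}
\Delta E_{1S}/\mathrm{Ry}=\big[\tfrac{22}3-8\,\mathcal C(\tfrac13)\big]\xi^2+O(\xi^3)\simeq7.17\,\xi^2.
\label{eta3}
\end{equation}
References \cite{brau,stetsko,bouaziz} give $\frac{10}3\xi^2$. Truncating the algebra misses the contribution $8\xi^2[\frac12-\mathcal C(\frac13)]/n_p^3$, which comes from distances of order $\varepsilon$.

These formulas can be compared with the published numerical solution. Equating the $1S$ shift to $0.106$ MHz, the authors of Ref.~\cite{benczik} found $\hbar c/\varepsilon=6.87$ GeV for $\eta=1$ and $1.75$ GeV for $\eta=1/3$ (here $c$ is the speed of light). With the same input and no fitted parameter, Eqs.~(\ref{eta1}) and (\ref{eta3}) give $6.87$ GeV and $1.76$ GeV. The coefficient $10/3$ would give $1.20$ GeV.

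\subsection{Energy spectrum for $\nu^2\le0$}

Equation (\ref{coer}) is no longer available, so we match solutions of the recurrence directly. Fix a compact interval of values $k>0$ and put $\kappa=Z/(2k)$. The estimates below are uniform in a small complex neighborhood of this interval.

In terms of Whittaker functions \cite{dlmf}, two solutions of $\mathcal L_0Y=0$ are $W(x)=W_{\kappa,\nu}(2kx)$ and
\[
Y(x)=\frac{\Omega(\nu)(4k\varepsilon)^{-\nu}M_{\kappa,\nu}(2kx)-\Omega(-\nu)(4k\varepsilon)^{\nu}M_{\kappa,-\nu}(2kx)}{\nu\sqrt{2k}}.
\]
At $\nu=0$ the limit is understood. Let $Y_0$ be obtained from $Y$ by replacing $M_{\kappa,\pm\nu}(s)$ with $s^{1/2\pm\nu}$. With $h$ normalized as in Eq.~(\ref{h}), we have, for bounded $x=\varepsilon m$,
\[
\sqrt\varepsilon\,h-Y_0=O(\varepsilon^2x^{-3/2}\ln m),\qquad Y-Y_0=O(x^{3/2}\ln m).
\]
The second estimate may be differentiated. Moreover,
\[
Q\equiv\mathcal L-\mathcal L_*=k^2-Z/x+O(\varepsilon^2x^{-3}).
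\]
Put $\tilde\varphi=\sqrt\varepsilon\,h+Y-Y_0$. Then
\[
\mathcal L\tilde\varphi=Q(\sqrt\varepsilon\,h-Y_0)+[\mathcal L_*(Y-Y_0)+QY]=O(\varepsilon^2x^{-5/2}\ln m),
\]
because the continuum version of the bracket vanishes.

Let $\varphi$ solve $\mathcal L\varphi=0$ with $\varphi_{m_0}=\tilde\varphi_{m_0}$, and put $e=\varphi-\tilde\varphi$. Variation of constants for $\mathcal L_*$ gives
\[
e(x)=2\varepsilon\sum_{x'<x}\mathcal G(x,x')\,(Qe+\mathcal L\tilde\varphi)(x').
\]
The two asymptotic solutions of Sec.~III~A~2 show that $|\mathcal G|\le C\sqrt{xx'}\,[1+\ln(x/x')]$. The forward difference quotient $\nabla\mathcal G$ in $x$ obeys the same bound divided by $x$. The logarithm is integrable at $x'=0$, so Gronwall's inequality gives $|e|\le C\sqrt x\,\varepsilon|\ln\varepsilon|$. Hence, at the site $x_*$ nearest to any fixed $X>0$,
\[
\varphi=Y+O(\varepsilon|\ln\varepsilon|),\qquad\nabla\varphi=Y'+O(\varepsilon|\ln\varepsilon|).
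\]

Choose $X$ so large that $W(X)\ne0$ and
\[
\mathrm{Re}\,(\chi,\mathcal L\chi)\ge C^{-1}(\|\nabla\chi\|^2+\|\chi\|^2)
\]
for all $\chi$ supported in $x>x_*$. There is then a unique square summable solution $\varphi^\infty$ in that region with $\varphi^\infty(x_*)=W(x_*)$. The norm of $\mathcal LW$ there is $O(\varepsilon^2)$. Applying the inequality to $\varphi^\infty-W$ gives $\nabla\varphi^\infty(x_*)=W'(x_*)+O(\varepsilon)$.

The eigenvalues are exactly the real zeros in $k$ of $\varphi^\infty\nabla\varphi-\varphi\nabla\varphi^\infty$ at $x_*$. This analytic function differs by $O(\varepsilon|\ln\varepsilon|)$ from the Wronskian \cite{dlmf}
\begin{equation}
WY'-YW'=\frac{\sqrt{2k}}\nu[\mathcal A(\nu)-\mathcal A(-\nu)],\qquad
\mathcal A(\nu)=\frac{\Omega(\nu)\Gamma(1+2\nu)}{(4k\varepsilon)^\nu\,\Gamma(\frac12+\nu-\kappa)}.
\label{wr}
\end{equation}
For $\nu=i|\nu|\ne0$, the Wronskian vanishes when
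\begin{equation}
|\nu|\ln(4k\varepsilon)+\arg\Gamma\Big(\frac12+i|\nu|-\frac Z{2k}\Big)
=\arg\big[\Omega(i|\nu|)\Gamma(1+2i|\nu|)\big]\pmod\pi.
\label{super}
\end{equation}
For $\nu=0$, it vanishes when
\begin{equation}
\ln(4k\varepsilon)+\Psi\Big(\frac12-\frac Z{2k}\Big)=\frac{\Omega'(0)}{\Omega(0)}-2\gamma_E.
\label{crit}
\end{equation}

These zeros are simple, uniformly in $\varepsilon$. In the first case, $|\mathcal A|$ is nonzero and independent of $\varepsilon$ for real $k$. The left side of Eq.~(\ref{super}) has derivative at least $|\nu|/k$, since $\mathrm{Im}\,\Psi>0$ in the upper half-plane. In the second case, the Wronskian divided by $|\ln\varepsilon|$ converges to a nonzero multiple of $\sqrt k/\Gamma(\frac12-\kappa)$, which has simple zeros. Rouch\'e's theorem and reality on the real axis now give the result: \emph{on any compact interval of $k>0$, the eigenvalues of $H$ are given, one for each root, by Eq.~(\ref{super}) or (\ref{crit}), with an error $O(\varepsilon|\ln\varepsilon|)$.}

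At the critical coupling, the poles of $\Psi$ give
\begin{equation}
E=-\frac{Z^2}{4\kappa^2},\qquad\kappa=n+\frac12+\frac1{\ln(1/Z\varepsilon)}+O(|\ln\varepsilon|^{-2}).
\end{equation}
Below it, Eq.~(\ref{super}) is invariant under $\varepsilon\to e^{-\pi/|\nu|}\varepsilon$, and the spectrum has no limit as $\varepsilon\to0$. Such limit cycles are familiar for the pure inverse square potential \cite{cycle,bawin}. Here the phase that is arbitrary in the ordinary Kratzer problem \cite{case} is fixed explicitly by $\beta$ and $\beta'$.

\subsection{Application to diatomic molecules}

For a molecule, $g_1=D_er_e^2$, $g_2=2D_er_e$, and $\gamma=\sqrt\sigma\gg1$, so the first line of Eq.~(\ref{main}) applies. Expanding Eq.~(\ref{F}) in $1/\gamma$ and restoring units gives
\begin{align}
\Delta E_{n\ell}&\simeq\frac{D_e\varepsilon^2}{r_e^2}\Big[(n+\tfrac12)^2+\tfrac14+O(\gamma^{-1})\Big],\label{mol}\\
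\Delta E_{n\ell}-\Delta E_{n\ell}\big|_{\eta=1/3}&\simeq-\frac{D_e\varepsilon^2}{r_e^2}\,\frac{(3\eta-1)(2L+3)}{3\gamma}\Big[n+\tfrac12+O(\gamma^{-1})\Big].
\end{align}
The anharmonic correction found in Ref.~\cite{bouaziz} thus depends only on $\beta+\beta'$. The noncommutativity of the coordinates first appears in the harmonic term and in the vibration-rotation coupling.

The bound of Ref.~\cite{bouaziz} is limited by the error of the KP itself. A better estimate uses the KP only for the small shift and takes the undeformed level from an \emph{ab initio} calculation. For ortho-H$_2$, the measured dissociation energy is $35\,999.582\,834(11)$ cm$^{-1}$ \cite{holsch}, and the calculated one is $35\,999.582\,820(26)$ cm$^{-1}$ \cite{puchalski}. Their difference plus two standard deviations is $7\times10^{-5}$ cm$^{-1}$.

With the constants of Ref.~\cite{bouaziz}, $D_e=78\,845$ cm$^{-1}$ and $r_e=0.7365$ \AA, Eq.~(\ref{mol}) gives $\Delta E_{01}\simeq7\times10^4(\varepsilon/\text{\AA})^2$ cm$^{-1}$. The measurement is referred to the ground level of H$_2^+$, which would shift as well. The shift scales with the force constant, and that of H$_2^+$ is about $0.3$ times that of H$_2$. The net coefficient is therefore about $5\times10^4$, and
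\begin{equation}
\varepsilon\lesssim4\times10^{-5}\ \text{\AA},\qquad
(\Delta X)_{\min}\lesssim5\times10^{-5}\ \text{\AA}\quad(\beta'=2\beta).
\end{equation}
This is about $200$ times smaller than the earlier H$_2$ bound. Unlike the spectral formulas above, it is a model estimate: as in Ref.~\cite{bouaziz}, only the relative motion of the nuclei is deformed. If electrons are assigned the same parameters, atomic hydrogen remains more restrictive \cite{benczik,stetsko}.

\section{Summary and Conclusion}

We have determined the bound states of the KP at small deformation in the exact algebra (\ref{alg}), for every inverse square coupling, every angular momentum and every ratio $\beta'/\beta$. The derivation rests on a Hardy inequality that is uniform in the deformation and on a zero-energy solution given by Wilson polynomials.

For $\nu>1$, Eq.~(\ref{main}) justifies the first-order spectrum of Ref.~\cite{bouaziz} and extends it to two independent parameters. For smaller $\nu^2$ the shift is generically nonanalytic in $\beta$. It passes through a logarithmic correction, a fractional power and an inverse logarithm, and for $\nu^2<0$ the levels follow the log-periodic condition (\ref{super}).

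For hydrogen, Eq.~(\ref{hyd}) gives the constant left undetermined in Ref.~\cite{benczik} and explains the disagreement with Refs.~\cite{brau,stetsko}. The $s$ levels receive a contribution from distances of the order of the minimal length, even when $\beta'=2\beta$ and first-order perturbation theory is finite. This constant and the results for $\nu^2<1$ probe momenta of order $\hbar/\varepsilon$. They are therefore specific to the algebra (\ref{alg}) and to the distance operator of Sec.~II, and may differ in other models that agree with it only to first order.

\end{document}
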